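\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\numberwithin{equation}{section}

\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\F{\mathcal{F}}
\def\P{\mathcal{P}}
\def\U{\mathcal{U}}
\def\E{\mathbb{E}}
\def\eps{\varepsilon}
\DeclareMathOperator{\La}{La}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Var}{Var}

\title{Incomparable families in the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the largest size $\La(n,t)$ of a family of subsets of $[n]$ whose comparability graph has no component with more than $t$ members. Sperner's theorem is the case $t=1$. Galliano and Kang asked how $\La(n,t)$ grows with $t$. They conjectured that
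$$\La(n,2^k)=2^k\binom{n-k}{\lfloor (n-k)/2\rfloor}$$
whenever $n-k$ is even, and confirmed this up to a factor $1+o(1)$ for $k=o(n/\log n)$. We show that this equality fails for all $k_0\leq k\leq n-3$, where $k_0$ is an absolute constant, and we find the correct asymptotics: if $k\to\infty$ and $(n-k)/\sqrt n\to\infty$, then
$$\La(n,2^k)=\left(1+(1+o(1))\frac{k}{n-k}\right)\binom{n}{\lfloor n/2\rfloor}.$$

We also determine the order of magnitude of $\La(n,t)$ for every $t$. Our families are built from Hamming spheres and balls whose radius is slightly less than half the dimension.
\end{abstract}

\section{Introduction}

Let $[n]=\{1,\dots,n\}$ and let $\P(n)$ be the family of all its subsets. We regard $\P(n)$ as the vertex set of the hypercube $Q_n$, in which two sets are adjacent if they differ in exactly one element. The sets of a given size form a \emph{layer}, and $W(n)=\binom{n}{\lfloor n/2\rfloor}$ is the size of a largest layer. Logarithms are to base $2$.

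\vspace{0.3cm}

A family is an \emph{up-set} if it is closed under taking supersets. Two families are \emph{incomparable} if no member of either one is a subset of a member of the other. In particular, incomparable families are disjoint. Our subject is how much of $Q_n$ can be filled by pairwise incomparable families of limited size.

\subsection{Families with small components}

The \emph{components} of a family $\F\subseteq\P(n)$ are the connected components of the graph on $\F$ in which two sets are joined if one contains the other. For an integer $1\leq t\leq 2^n$ let
\begin{equation*}
\La(n,t)=\max\{|\F|:\F\subseteq\P(n),\text{ every component of $\F$ has at most $t$ members}\}.
\end{equation*}
Equivalently, $\La(n,t)$ is the largest total size of pairwise incomparable families with at most $t$ members each. Sperner's theorem~\cite{sperner} says that $\La(n,1)=W(n)$, and trivially $\La(n,2^n)=2^n$. Galliano and Kang~\cite{gk} posed the problem of describing $\La(n,t)$ for the intermediate values of $t$.

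Fix a set $I\subseteq[n]$ of size $n-k$ and take all $X$ with $|X\cap I|=\lfloor |I|/2\rfloor$. The components of this family are subcubes of dimension $k$, so
\begin{equation}\label{cut}
\La(n,2^k)\geq 2^kW(n-k).
\end{equation}

\begin{conj}[Galliano, Kang]\label{gkconj}
Let $0\leq k\leq n$ be integers. If $k\leq 1$ or $n-k$ is even, then equality holds in~\eqref{cut}.
\end{conj}

The case $k=1$ follows from a theorem of Katona and Tarj\'an~\cite{kt}. Galliano and Kang~\cite{gk} proved the case $k=2$, and showed that $\La(n,t)=(1+o(1))W(n)$ if $\log t=o(n/\log n)$. For bounded $t$ the problem is close to that of packing incomparable copies of a fixed poset, which was solved asymptotically by Dove and Griggs~\cite{dg} and by Katona and Nagy~\cite{kn}. For recent work on incomparable families under a different side condition see~\cite{bnst,pyz}.

We begin with a weighted form of Sperner's theorem.

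\begin{thm}\label{upper}
If $\C_1,\dots,\C_q\subseteq\P(n)$ are non-empty and pairwise incomparable, then
$$\sum_{i=1}^q|\C_i|\left(1-\frac{\log|\C_i|}{n}\right)\leq W(n).$$
Consequently $\La(n,t)\leq\frac{n}{n-\log t}W(n)$ for all $t<2^n$.
\end{thm}

The proof combines the edge-isoperimetric inequality with a count of boundary edges along maximal chains, in the spirit of Ahlswede and Zhang~\cite{az1}, and we claim no novelty for this method. Our main result is that this upper bound gives the true asymptotics.

\begin{thm}\label{main}
Let $k=\log t$ and suppose that $(n-k)/\sqrt n\to\infty$. Then
\begin{equation}\label{first}
\La(n,t)=(1+o(1))\frac{n}{n-k}W(n).
\end{equation}
If in addition $k\to\infty$, then
\begin{equation}\label{second}
\La(n,t)-W(n)=(1+o(1))\frac{k}{n-k}W(n).
\end{equation}
\end{thm}

For $k=\alpha n$ with $0<\alpha<1$, Conjecture~\ref{gkconj} predicts that $\La(n,2^k)/W(n)$ tends to $(1-\alpha)^{-1/2}$. The true limit is the square of this. When $k\to\infty$ and $k=o(n)$, which is within the range emphasized in~\cite{gk}, the excess over the middle layer is asymptotically twice the predicted one.

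The idea for the lower bound comes from the work of Balogh, M\'esz\'aros and Wagner~\cite{bmw} on the integrity of $Q_n$. They improved on a construction by orthogonal cuts by using many Hamming spheres of radius slightly below half the dimension, placed by averaging over a random choice. The family in~\eqref{cut} is also an orthogonal cut, and we replace it in the same way. Since we must avoid containments as well as edges, our balls are up-sets and we keep the spheres instead of deleting them. If the radius is reduced to zero, the union of our balls is Talagrand's random monotone function~\cite{talagrand}. O'Donnell and Wimmer~\cite{ow} used that function to approximate majority, and the sets satisfying exactly one of its terms are a familiar tool in property testing, see e.g.~\cite{cwx}. Taking the radius close to half the dimension is what gives the sharp constant in Theorem~\ref{main}.

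Ahlswede and Zhang~\cite{az1,az2} studied systems of pairwise incomparable families under the name \emph{cloud-antichains}. Let $\Cl(n,t)$ be the largest number of pairwise incomparable families in $\P(n)$ with exactly $t$ members each.

\begin{cor}\label{cloud}
If $(n-\log t)/\sqrt n\to\infty$, then $\Cl(n,t)=(1+o(1))\frac{n}{n-\log t}\cdot\frac{W(n)}{t}$.
\end{cor}

\subsection{The whole range}

The hypothesis of Theorem~\ref{main} cannot simply be dropped, as the right side of~\eqref{first} exceeds $2^n$ when $n-k=o(\sqrt n)$. For such large components our problem is related to cross-Sperner systems, that is, systems with a prescribed number of pairwise incomparable families. Behague, Kuperus, Morrison and Wright~\cite{bkmw} constructed large ones by requiring that exactly one of several independent monotone events occurs. A correlation inequality of Gladkov~\cite{gladkov} gives a bound in the opposite direction. Together with Theorem~\ref{main}, these ideas lead to the following.

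\begin{thm}\label{order}
Let $s=n-\log t$. Uniformly for $1\leq t\leq 2^n$ we have
$$\La(n,t)=\Theta\left(\frac{\sqrt n}{\sqrt n+s}\,2^n\right).$$
Moreover, $\La(n,t)\geq(1/e-o(1))2^n$ if $s=o(\sqrt n)$, and $\La(n,t)\leq(\sqrt2-1+o(1))2^n$ if $s\to\infty$.
\end{thm}

Thus a positive fraction of the cube can be filled precisely when $s=O(\sqrt n)$, whereas Conjecture~\ref{gkconj} would require $s=O(1)$. Our last result decides every case of the conjecture in which $k$ is large, the case $k=n$ being trivial.

\begin{thm}\label{false}
There is a constant $k_0$ such that $\La(n,2^k)>2^kW(n-k)$ for all integers $n,k$ with $k_0\leq k\leq n-3$. For $k=n-2$ equality holds in~\eqref{cut}.
\end{thm}

We do not determine the leading constant of $\La(n,t)$ in general when $s=O(\sqrt n)$, nor the least possible value of $k_0$.

\vspace{0.3cm}

Section~\ref{upperproof} contains the proof of Theorem~\ref{upper}. The constructions behind Theorem~\ref{main} and Corollary~\ref{cloud} are in Section~\ref{mainproof}, and Theorems~\ref{order} and~\ref{false} are deduced in Section~\ref{restproof}. Asymptotic statements refer to arbitrary sequences of parameters with $n\to\infty$, so in proving them we may pass to subsequences. We will use Stirling's formula in the form
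\begin{equation}\label{stirling}
W(n)=\left(1+O(1/n)\right)2^n\sqrt{\frac{2}{\pi n}}.
\end{equation}

\section{The proof of Theorem~\ref{upper}}\label{upperproof}

A family $\C$ is \emph{convex} if $X\subseteq Y\subseteq Z$ and $X,Z\in\C$ imply $Y\in\C$. The next lemma is a version of the reduction to `skipless' families in~\cite{gk}.

\begin{lemma}\label{convex}
Pairwise incomparable families $\C_1,\dots,\C_q\subseteq\P(n)$ can be replaced by pairwise incomparable families of the same sizes whose union is convex.
\end{lemma}
\begin{proof}
Let $\C_i'$ consist of all $Y$ such that $X\subseteq Y\subseteq Z$ for some $X,Z\in\C_i$. This family is convex and contains $\C_i$. If a member of $\C_i'$ is a subset of a member of $\C_j'$, then a member of $\C_i$ is a subset of a member of $\C_j$, and so $i=j$. Removing a maximal member preserves convexity, so we can shrink each $\C_i'$ to a convex family of size $|\C_i|$. The union of the resulting families is convex, because any two comparable members of it belong to the same family.
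\end{proof}

Let $\partial\C$ be the set of edges of $Q_n$ with exactly one endpoint in $\C$. The edge-isoperimetric inequality~\cite{harper,hart} states that every non-empty $\C\subseteq\P(n)$ satisfies $|\partial\C|\geq|\C|(n-\log|\C|)$.

\begin{proof}[Proof of Theorem~\ref{upper}]
By Lemma~\ref{convex} we may assume that $\F=\bigcup_i\C_i$ is convex. No edge of $Q_n$ joins two different families $\C_i$, hence
\begin{equation*}
|\partial\F|=\sum_{i=1}^q|\partial\C_i|\geq\sum_{i=1}^q|\C_i|(n-\log|\C_i|).
\end{equation*}
There are $n\binom{n-1}{\ell}$ edges between the sets of size $\ell$ and those of size $\ell+1$. Let $x_\ell\in[0,1]$ be the proportion of them that lie in $\partial\F$. A maximal chain is a path in $Q_n$, and by convexity its vertices in $\F$ are consecutive. It therefore uses at most two edges of $\partial\F$, and averaging over all maximal chains gives $\sum_\ell x_\ell\leq2$. So $\sum_\ell x_\ell\binom{n-1}{\ell}$ is at most the sum of the two largest coefficients $\binom{n-1}{\ell}$, that is,
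\begin{equation*}
|\partial\F|\leq n\left(\binom{n-1}{\lfloor n/2\rfloor-1}+\binom{n-1}{\lfloor n/2\rfloor}\right)=nW(n).
\end{equation*}
This proves the first assertion. For the second, apply it to the components of an extremal family.
\end{proof}

\section{The proofs of Theorem~\ref{main} and Corollary~\ref{cloud}}\label{mainproof}

We need two constructions, one for $k$ linear in $n$ and one for $k=o(n)$. To motivate the first, note that a random maximal chain meets the family in~\eqref{cut} about $n/(n-k)$ times. That family falls short of~\eqref{first} because much of it lies in layers noticeably smaller than the middle one. By using many smaller spheres we preserve the number of visits of a chain, but make almost all of them happen within $o(\sqrt n)$ layers of the middle.

Let $1\leq r\leq s\leq n$ be integers. For an $s$-element set $I\subseteq[n]$ put
\begin{equation*}
B(I)=\{X\in\P(n):|X\cap I|\geq r\}\quad\text{and}\quad S(I)=\{X\in\P(n):|X\cap I|=r\}.
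\end{equation*}
In the coordinates belonging to $I$, these are the Hamming ball and sphere of radius $s-r$ around the all-ones vector. For a fixed set $X$ of size $\ell$ and a uniformly random $I$ let
\begin{equation*}
p_\ell=\Pr(X\in B(I))\quad\text{and}\quad q_\ell=\Pr(X\in S(I)).
\end{equation*}

\begin{prop}\label{spheres}
For every integer $N\geq1$,
$$\La(n,2^{n-s})\geq\sum_{\ell=0}^n\binom{n}{\ell}Nq_\ell(1-p_\ell)^{N-1}.$$
\end{prop}
\begin{proof}
Choose $s$-element sets $I_1,\dots,I_N$ uniformly and independently, and let
\begin{equation*}
\F_i=S(I_i)\setminus\bigcup_{j\neq i}B(I_j)\quad\text{and}\quad\F=\bigcup_{i=1}^N\F_i.
\end{equation*}
Suppose that $X\in\F_i$, $Y\in\F_j$ and $X\subseteq Y$. Since $B(I_i)$ is an up-set, it contains $Y$, and this forces $j=i$. Now $X\cap I_i\subseteq Y\cap I_i$ and both sets have size $r$, so they are equal. Hence each component of $\F$ lies in a single $\F_i$, and all of its members have the same intersection with $I_i$. It therefore has at most $2^{n-s}$ members. The families $\F_i$ are disjoint, so the sum in the statement is the expectation of $|\F|$.
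\end{proof}

The radius and the number of spheres are supplied by the following lemma. Its proof is a calculation with binomial coefficients, which we postpone to the end of the section.

\begin{lemma}\label{radius}
Fix $c>0$, and suppose that $s\leq(1-c)n$ and $s/\sqrt n\to\infty$. Put $h=\lfloor n/2\rfloor$. There are positive integers $r=(1/2+o(1))s$, $w=o(\sqrt n)$ and $N$ such that $Np_{h-w}\to0$, $Np_{h+w}\to\infty$ and
\begin{equation*}
q_\ell=(1+o(1))\frac ns\,(p_{\ell+1}-p_\ell)\quad\text{uniformly for }|\ell-h|\leq w.
\end{equation*}
\end{lemma}

When $k=o(n)$ we can only afford a relative error of $o(k/n)$. In this range we work on a small set of coordinates and use the others to complete the family, as follows. Call $f:\P(m)\to\mathbb Z$ \emph{increasing} if $Y\subseteq Y'$ implies $f(Y)\leq f(Y')$. Its mean and variance are taken with respect to the uniform measure on $\P(m)$.

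\begin{prop}\label{lift}
Let $m<n$ and let $f:\P(m)\to\mathbb Z$ be increasing. If all components of all the families $f^{-1}(j)$, $j\in\mathbb Z$, have at most $t$ members, then
$$\La(n,t)\geq2^mW(n-m)\left(1-\frac{4\Var f+1}{2(n-m)}\right).$$
\end{prop}
\begin{proof}
Put $d=n-m$, choose an integer $a$ with $|a-d/2-\E f|\leq1/2$, and let
\begin{equation*}
\F=\{Y\cup Z:\ Y\subseteq[m],\ Z\subseteq[n]\setminus[m],\ f(Y)+|Z|=a\}.
\end{equation*}
If $Y\cup Z\subseteq Y'\cup Z'$ are members of $\F$, then $f(Y)\leq f(Y')$ and $|Z|\leq|Z'|$, so in fact $f(Y)=f(Y')$ and $Z=Z'$. Thus the components of $\F$ have at most $t$ members.

For every integer $i\geq d/2$ we have
\begin{equation*}
\binom di-\binom d{i+1}=\binom di\frac{2i+1-d}{i+1}\leq\frac{2W(d)}{d}\left((i+1-d/2)^2-(i-d/2)^2\right).
\end{equation*}
Summing from $i=\lceil d/2\rceil$ and using symmetry, we obtain $\binom dj\geq W(d)\left(1-2(j-d/2)^2/d\right)$ for all integers $j$, where $\binom dj=0$ if $j<0$ or $j>d$. The result follows, since $|\F|=\sum_Y\binom{d}{a-f(Y)}$ and $\E(a-f-d/2)^2\leq\Var f+1/4$.
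\end{proof}

The function $f(Y)=|Y|$ has variance $m/4$, and the components of its level sets are single sets. We will lower the variance by splitting $[m]$ into blocks and making the contribution of each block constant on a small Hamming ball. The gain from one block is given by the next lemma, whose proof is also postponed.

\begin{lemma}\label{ball}
For every $\eps>0$ there are integers $1\leq r\leq b$ with the following property. If $\xi$ is the size of a uniformly random subset of $[b]$ and $p=\Pr(\xi\geq r)$, then
$$4\Var\left(\min\{\xi,r\}\right)\leq b\left(1-(2-\eps)p\right).$$
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Both upper bounds follow from Theorem~\ref{upper}. For the lower bounds we may replace $t$ by $2^{\lfloor k\rfloor}$, and so assume that $k$ is an integer. After passing to a subsequence, either $k\geq cn$ for a fixed $c>0$, or $k=o(n)$.

Suppose first that $k\geq cn$. Then~\eqref{first} and~\eqref{second} are equivalent. Put $s=n-k$ and take $r,w,N$ from Lemma~\ref{radius}. For $|\ell-h|\leq w$ we have $\binom n\ell=(1-o(1))W(n)$, and the mean value theorem gives
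\begin{equation*}
N(p_{\ell+1}-p_\ell)(1-p_\ell)^{N-1}\geq(1-p_\ell)^N-(1-p_{\ell+1})^N.
\end{equation*}
Therefore, by Proposition~\ref{spheres},
\begin{align*}
\La(n,2^k)&\geq(1-o(1))\frac nsW(n)\sum_{\ell=h-w}^{h+w-1}N(p_{\ell+1}-p_\ell)(1-p_\ell)^{N-1}\\
&\geq(1-o(1))\frac nsW(n)\left((1-p_{h-w})^N-(1-p_{h+w})^N\right)=(1-o(1))\frac nsW(n).
\end{align*}

Now suppose that $k=o(n)$. A middle layer gives the lower bound in~\eqref{first}, so we may assume that $k\to\infty$ and prove~\eqref{second}. Fix $0<\eps<1/2$ and take $b,r,p$ from Lemma~\ref{ball}. Implied constants may depend on $\eps$ from here on. Let
\begin{equation*}
K=\lfloor k/b\rfloor,\qquad M=\lfloor(1-\eps)K/p\rfloor,\qquad m=Mb.
\end{equation*}
Then $pm=(1-\eps)k+O(1)$, and in particular $m=O(k)=o(n)$. Partition $[m]$ into blocks $D_1,\dots,D_M$ of size $b$, and call $D_i$ \emph{heavy} for $Y\subseteq[m]$ if $|Y\cap D_i|\geq r$. The sets with more than $K$ heavy blocks form an up-set $\U$. Define
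\begin{equation*}
g(Y)=\sum_{i=1}^M\min\{|Y\cap D_i|,r\}\quad\text{and}\quad f(Y)=\begin{cases}g(Y)&\text{if }Y\notin\U,\\ |Y|&\text{if }Y\in\U.\end{cases}
\end{equation*}

We check that Proposition~\ref{lift} applies with $t=2^k$. Let $Y\subsetneq Y'$. If $Y'\in\U$, then $f(Y)\leq|Y|<|Y'|=f(Y')$. Otherwise neither set is in $\U$, and $f(Y)=g(Y)\leq g(Y')=f(Y')$. Here equality requires equality in each of the $M$ terms, which means that $Y$ and $Y'$ have the same heavy blocks and agree on all other blocks. So $f$ is increasing, and the members of any component of a level set agree outside at most $K$ fixed blocks. Such a component has at most $2^{Kb}\leq2^k$ members.

The number of heavy blocks of a random set is binomial with parameters $M$ and $p$, and $Mp\leq(1-\eps)K$. Hoeffding's inequality gives $\Pr(\U)\leq e^{-2\eps^2K^2/M}=e^{-\Omega(k)}$. Both $f$ and $g$ take values in $[0,m]$, and the terms of $g$ are independent. Hence by Lemma~\ref{ball},
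\begin{align*}
4\Var f&\leq4\E(f-\E g)^2\leq4\Var g+4m^2\Pr(\U)\\
&\leq m-(2-\eps)pm+o(1)\leq m-(2-3\eps)k+O(1).
\end{align*}
Both $m^2/n^2$ and $1/n$ are $o(k/n)$, so Proposition~\ref{lift} and~\eqref{stirling} yield
\begin{align*}
\frac{\La(n,2^k)}{W(n)}&\geq\left(1+\frac m{2n}+o\Big(\frac kn\Big)\right)\left(1-\frac{m-(2-3\eps)k}{2n}+o\Big(\frac kn\Big)\right)\\
&=1+\left(1-\frac{3\eps}2+o(1)\right)\frac kn.
\end{align*}
As $\eps$ was arbitrary,~\eqref{second} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cloud}]
The upper bound holds because $t\Cl(n,t)\leq\La(n,t)$. For the lower bound let $t'=\lceil t/n\rceil$ and take a family attaining $\La(n,t')$. Collect its components into groups one at a time, closing a group as soon as it contains at least $t$ sets. A closed group contains at most $t+t'-1\leq(1+1/n)t$ sets, and fewer than $t$ sets are left over. The groups are pairwise incomparable and can be trimmed to size $t$, so
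\begin{equation*}
\Cl(n,t)\geq\frac{\La(n,t')-t}{(1+1/n)t}.
\end{equation*}
Since $n-\log t'=(1+o(1))(n-\log t)$ and $t=o(W(n))$, the claim follows from~\eqref{first}.
\end{proof}

We now return to the two lemmas.

\begin{proof}[Proof of Lemma~\ref{radius}]
Let $k=n-s\geq cn$ and $\omega=(s/\sqrt n)^{1/3}$, so that $\omega\to\infty$ and $\omega\leq n^{1/6}$. Set
\begin{equation*}
\gamma=\frac{\omega^2}{\sqrt n},\qquad w=\left\lfloor\frac{\sqrt n}{\omega}\right\rfloor,\qquad r=\left\lceil\frac{s+\gamma k}2\right\rceil.
\end{equation*}
From $\gamma n=s/\omega$ we get $\gamma\to0$ and $r=(1/2+o(1))s$. We also have $w=o(\sqrt n)$, $w/n=o(\gamma)$ and $\gamma w\to\infty$.

Let $\pi_\ell$ be the probability that the $r$-th smallest element of the random set $I$ equals $\ell$. It is positive exactly when $r\leq\ell\leq k+r$. Taking $X=[\ell]$ in the definitions, we see that $p_\ell=\sum_{j\leq\ell}\pi_j$, and that for $r\leq\ell\leq k+r$
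\begin{equation*}
\pi_\ell=\binom{\ell-1}{r-1}\binom{n-\ell}{s-r}\binom ns^{-1}\quad\text{and}\quad q_\ell=\binom{\ell}{r}\binom{n-\ell}{s-r}\binom ns^{-1}=\frac\ell r\,\pi_\ell.
\end{equation*}
For $r\leq\ell<k+r$ consider the ratio
\begin{equation*}
\frac{\pi_{\ell+1}}{\pi_\ell}=\frac{\ell}{\ell-r+1}\cdot\frac{k+r-\ell}{n-\ell}.
\end{equation*}
Both factors are positive and non-increasing in $\ell$. If $|\ell-h|\leq w$, then
\begin{equation*}
k+r-\ell=\frac{(1+\gamma)k}2+O(w)\quad\text{and}\quad\ell-r+1=\frac{(1-\gamma)k}2+O(w).
\end{equation*}
As $k\geq cn$, such an $\ell$ satisfies $r\leq\ell<k+r$ for large $n$, and
\begin{equation}\label{ratio}
\frac{\pi_{\ell+1}}{\pi_\ell}=\frac{1+\gamma}{1-\gamma}\left(1+O(w/n)\right)=1+(2+o(1))\gamma.
\end{equation}
In particular $q_\ell=\frac\ell r\pi_\ell=(1+o(1))\frac ns\pi_{\ell+1}$, which is the required estimate for $q_\ell$.

By~\eqref{ratio} and the monotonicity of the ratio, for large $n$ we have $\pi_{j+1}\geq(1+\gamma)\pi_j$ for all $j\leq h+w$. This includes the values $j<r$, for which $\pi_j=0$. Summing over $j\leq\ell$ gives $p_{\ell+1}\geq(1+\gamma)p_\ell$ for all $\ell\leq h+w$. Let $N=\lceil1/p_h\rceil$. Then $1\leq Np_h\leq2$, and so
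\begin{equation*}
Np_{h-w}\leq2(1+\gamma)^{-w}\to0\quad\text{and}\quad Np_{h+w}\geq(1+\gamma)^w\to\infty.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{ball}]
Let $\zeta$ be a standard normal variable and let $u>0$. Conditioned on $\zeta\geq u$, the variable $\zeta^2-u^2$ has density proportional to $e^{-x/2}(1+x/u^2)^{-1/2}$ on $[0,\infty)$. By dominated convergence its mean tends to $2$ as $u\to\infty$. We can therefore fix $u$ such that
\begin{equation}\label{gauss}
\E\left(\min\{\zeta,u\}^2\right)=1-\E\left(\zeta^2-u^2\mid\zeta\geq u\right)\Pr(\zeta\geq u)<1-(2-\eps)\Pr(\zeta\geq u).
\end{equation}
Put $r=\lceil(b+u\sqrt b)/2\rceil$, $\zeta_b=(2\xi-b)/\sqrt b$ and $u_b=(2r-b)/\sqrt b$, and let $b\to\infty$. Then $u_b\to u$, and $\zeta_b$ converges to $\zeta$ in distribution. The variables $\zeta_b^2$ are uniformly integrable because $\E\zeta_b^4\leq3$. Hence $p\to\Pr(\zeta\geq u)$ and
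\begin{equation*}
\frac4b\Var\left(\min\{\xi,r\}\right)\leq\E\left(\min\{\zeta_b,u_b\}^2\right)\to\E\left(\min\{\zeta,u\}^2\right).
\end{equation*}
Since~\eqref{gauss} is strict, every sufficiently large $b$ has the required property.
\end{proof}

\section{The proofs of Theorems~\ref{order} and~\ref{false}}\label{restproof}

We will use Gladkov's inequality~\cite{gladkov} for the uniform measure. It states that if $q\geq2$ and $\P(n)$ is partitioned into families $\A,\C_1,\dots,\C_q,\B$ such that each $\A\cup\C_i$ is an up-set, then
\begin{equation}\label{strongfkg}
|\A||\B|\geq\sum_{i<j}|\C_i||\C_j|.
\end{equation}

\begin{prop}\label{quadratic}
If $x=\La(n,t)/2^n$ and $\tau=t/2^n$, then $(1-x)^2\geq2x(x-\tau)$.
\end{prop}
\begin{proof}
By Lemma~\ref{convex} there are pairwise incomparable families $\C_1,\dots,\C_q$, each of size at most $t$, whose union $\F$ is convex and has size $\La(n,t)$. If $q=1$, then $x\leq\tau$ and there is nothing to prove. Otherwise let $\A$ consist of the sets outside $\F$ that contain a member of $\F$, and let $\B=\P(n)\setminus(\A\cup\F)$.

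Suppose that $X\in\A\cup\C_i$ and $X\subseteq Y$. If $Y\notin\F$, then $Y\in\A$. If $Y\in\F$, then $X\in\F$ by convexity, so $X\in\C_i$ and hence $Y\in\C_i$. Thus $\A\cup\C_i$ is an up-set, and~\eqref{strongfkg} gives
\begin{equation*}
\frac{(2^n-|\F|)^2}4\geq|\A||\B|\geq\frac12\Big(|\F|^2-\sum_i|\C_i|^2\Big)\geq\frac{|\F|(|\F|-t)}2.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{order}]
The upper bound on the order of magnitude follows from Theorem~\ref{upper},~\eqref{stirling} and $\La(n,t)\leq2^n$. There is a constant $C\geq1$ such that $\La(n,t)\geq\frac n{2s}W(n)$ whenever $s\geq C\sqrt n$, as otherwise we could find a sequence of pairs $(n,t)$ violating~\eqref{first}. This gives the lower bound for $s\geq C\sqrt n$. If $s<C\sqrt n\leq n$, then
\begin{equation*}
\La(n,t)\geq\La\left(n,2^{n-\lceil C\sqrt n\rceil}\right)=\Omega(2^n).
\end{equation*}
The finitely many pairs with $n<C^2$ affect only the implied constant.

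Next let $s=o(\sqrt n)$. By decreasing $t$ we may assume in addition that $s$ is an integer tending to infinity. Apply Proposition~\ref{spheres} with $r=s$ and $N=2^s$. Choose $w$ such that $w/\sqrt n\to\infty$ and $ws/n\to0$. All but $o(2^n)$ sets have a size $\ell$ with $|\ell-n/2|\leq w$, and for these sizes
\begin{equation*}
p_\ell=q_\ell=\prod_{i=0}^{s-1}\frac{\ell-i}{n-i}=2^{-s}\left(1+O(w/n)\right)^s=\frac{1+o(1)}N.
\end{equation*}
So $Nq_\ell(1-p_\ell)^{N-1}=1/e+o(1)$, and therefore $\La(n,t)\geq(1/e-o(1))2^n$.

Finally, Proposition~\ref{quadratic} implies $(x+1)^2\leq2+2\tau$. If $s\to\infty$, then $\tau\to0$ and $x\leq\sqrt2-1+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{false}]
If $k=n-2$, then Proposition~\ref{quadratic} with $\tau=1/4$ gives $x\leq1/2$. Thus $\La(n,2^{n-2})\leq2^{n-1}=2^{n-2}W(2)$, as required.

If there is no suitable $k_0$, then equality holds in~\eqref{cut} along a sequence of pairs $(n,k)$ with $k\to\infty$ and $s=n-k\geq3$. After passing to a subsequence we are in one of the following cases, and each leads to a contradiction.
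\begin{enumerate}
\item We have $k=o(n)$. Then~\eqref{stirling} gives $2^kW(s)-W(n)=(1/2+o(1))\frac knW(n)$, contrary to~\eqref{second}.

\item We have $k\geq cn$ for a fixed $0<c<1$, and $s/\sqrt n\to\infty$. Then $2^kW(s)=(1+o(1))\sqrt{n/s}\,W(n)$. This contradicts~\eqref{first}, because $n/s\geq1/(1-c)$.

\item We have $s\to\infty$ and $s=O(\sqrt n)$. Then $2^kW(s)=o(2^n)$, while $\La(n,2^k)=\Omega(2^n)$ by Theorem~\ref{order}.

\item The value of $s$ is fixed and at least $5$. The sequence $W(s)/2^s$ is non-increasing, so $2^kW(s)\leq\frac5{16}2^n$. This contradicts Theorem~\ref{order}, because $5/16<1/e$.

\item We have $s\in\{3,4\}$, so that $2^kW(s)=\frac382^n=786432\cdot2^{n-21}$. Here we use a construction of the type given in~\cite{bkmw}. For $n\geq21$ fix seven disjoint triples in $[n]$, and let $\C_i$ consist of the sets that contain the $i$-th triple but none of the other six. These seven families are pairwise incomparable, and each has $7^62^{n-21}<2^{n-4}\leq2^k$ members. Hence $\La(n,2^k)\geq7^72^{n-21}=823543\cdot2^{n-21}>2^kW(s)$.\qedhere
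\end{enumerate}
\end{proof}

\end{document}
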